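\documentclass{article}

\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wig}{\mathrm{Wig}}
\newcommand{\contig}{\mathrel{\triangleleft}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Fisher Information Threshold\\ for Spiked Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

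\begin{document}
\maketitle

\begin{abstract}
The top eigenvalue of a Wigner matrix reveals a planted rank-one signal once the signal strength exceeds $1$. Perry, Wein, Bandeira and Moitra proved that, for natural priors, the true detection threshold is $1/\sqrt F$, where $F\ge1$ is the Fisher information of the noise, and that principal component analysis (PCA) attains it after an entrywise transformation. We give a simpler proof of both directions of their theorem, for general priors.
\begin{itemize}
\item For the lower bound, we flip one auxiliary coin per entry to separate the linear part of the likelihood ratio from the remainder. The second moment then has no cross terms.
\item For the upper bound, we control the whole linearization error by the trace of its fourth power.
\end{itemize}
The proof also needs weaker hypotheses. The noise may be asymmetric, and for i.i.d.\ priors the regularity conditions hold as soon as the fourth moment is finite.
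\end{abstract}

\section{Introduction}

PCA looks for structure in a data matrix by computing its leading eigenvectors. Spiked random matrices, going back to \citet{J}, make it possible to ask exactly how weak a signal this method can find, and whether another method could do better. In the spiked Wigner model the data are
\[
Y=\lambda xx^\top+\tfrac1{\sqrt n}W,
\]
where the spike $x\in\R^n$ has norm close to $1$ and comes from a known prior $\cX$, and $W$ is symmetric with i.i.d.\ centered entries of variance $1$. There are two tasks:
\begin{itemize}
\item \emph{Detection}: tell $Y$ apart from pure noise, with error probability tending to $0$.
\item \emph{Recovery}: find a unit vector whose correlation with $x$ does not tend to $0$.
\end{itemize}
As in the covariance model of \citet{BBP}, the spectrum has a sharp transition. An outlying eigenvalue appears exactly when $\lambda>1$, for any noise distribution with enough moments \citep{FP,PRS}.

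\citet{PWBM16} showed that the statistical threshold does depend on the noise. Let $p$ be the noise density, $f=-p'/p$ its score, and $F=\int f^2p$ its Fisher information. Their theorem says that detection is impossible for $\lambda<\lambda^*_\cX/\sqrt F$, where $\lambda^*_\cX$ is the second moment threshold of the prior under Gaussian noise. It also says that applying $f$ to the entries of $\sqrt n\,Y$ and then running PCA solves both tasks for $\lambda>1/\sqrt F$. For natural priors the bounds meet.

We regard this two-sided statement as the main theorem of that paper, and reprove it in full. Their results on Wishart matrices and synchronization are logically separate and are not treated here. The simplifications are as follows.

\begin{itemize}
\item \emph{Lower bound} (Theorem~\ref{thm:lower}). The original proof expands a function of two variables to fourth order and uses symmetry of the noise to cancel the cubic terms. It then separates six exponentials by a weighted AM--GM inequality and bounds them using the $\ell^2,\ell^4,\ell^6,\ell^8$ norms of the spike. We expand the likelihood ratio of one entry to first order, in one variable. A coin flip and Jensen's inequality decouple the remainder, which then costs a constant factor. Symmetry and the $\ell^6,\ell^8$ conditions are not needed.

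\item \emph{Upper bound} (Theorem~\ref{thm:upper}). The original proof splits the off-diagonal error into two matrices and bounds them by different methods, one of which calls on a theorem about the norm of an auxiliary Wigner matrix. We keep the error in one piece and bound it by an elementary moment calculation. This relaxes the condition $\|x\|_\infty\le n^{-1/2+\alpha}$, $\alpha<1/32$, to $\|x\|_\infty=o(n^{-1/4})$.
\end{itemize}
The lower bound is proved from scratch. The upper bound quotes one result, the classical eigenvalue transition for \emph{untransformed} Wigner matrices (Theorem~\ref{thm:bbp}), on which the original proof also rests.

\subsubsection*{Further related work}

The score transformation was proposed by \citet{LKZ}, and \citet{KXZ} proved the corresponding universality statement for mutual information. The closest proofs to ours are those of \citet{PWBM16} and its journal version \citep{PWBM18}. To our recollection, the journal version replaces symmetry of the noise by a sub-Gaussian hypothesis on the prior, so we do not claim asymmetric noise as such to be new. Our argument uses neither hypothesis.

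Later work has mostly pursued broader or finer conclusions. \citet{K} extends the comparison with Gaussian noise to low coordinate degree tests. \citet{CLL} and \citet{CHL} find the limiting law of the log likelihood ratio; the latter use a multigraph expansion, with symmetric noise and priors built from symmetric i.i.d.\ coordinates. \citet{GKKMZ} and \citet{MH} linearize general entrywise transformations. They obtain the exact eigenvector overlap, which we also recover, under stronger conditions on the spike.

Our tools are old ones. The coin flip is a version, for signed densities, of the principle that revealing side information can only increase a divergence. Lemma~\ref{lem:lin} is the standard passage from a smooth covariance kernel to mean-square differentiability. Bounding a norm by a trace is the moment method, and reading an overlap off the derivative of an eigenvalue is the Hellmann--Feynman argument. The contribution is the way they shorten this proof, chiefly the use of the coin to remove the cubic terms.

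\subsubsection*{Outline}

Section~\ref{sec:contig} recalls contiguity. Section~\ref{sec:gauss} defines $\lambda^*_\cX$ and bounds it for the standard priors. Section~\ref{sec:nong} proves the main theorem, using from Section~\ref{sec:gauss} only the definition.

\section{Contiguity and truncated second moments}\label{sec:contig}

\begin{definition}[\citet{LC}]
For sequences of probability measures, $P_n\contig Q_n$ (``$P_n$ is contiguous to $Q_n$'') means that $P_n(A_n)\to0$ whenever $Q_n(A_n)\to0$.
\end{definition}

Contiguity rules out detection: take $A_n$ to be the event that a test reports a spike. We use the usual second moment criterion, with rare spikes discarded as in \citet{BMNN}.

\begin{lemma}\label{lem:second}
Suppose that $P_n$ is a mixture, over a random $x$, of distributions with densities $L_x$ relative to $Q_n$. Let $G=G_n$ satisfy $\Pr[x\in G]\to1$, and put $L=\E_x[\one_G(x)L_x]$. If $\E_{Q_n}L^2=O(1)$, then $P_n\contig Q_n$.
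\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
$P_n(A)\le\Pr[x\notin G]+\E_{Q_n}[L\one_A]\le o(1)+\big(Q_n(A)\,\E_{Q_n}L^2\big)^{1/2}$.
\end{proof}

\section{Gaussian Wigner models}\label{sec:gauss}

The results of this section are known \citep{MRZ,PWBM16,PWBM18}. We include short proofs so that the final threshold is explicit.

\subsection{The second moment threshold}

\begin{definition}
A \emph{spike prior} $\cX$ specifies for each $n$ a random $x\in\R^n$, with $\|x\|\to1$ in probability. With $x'$ an independent copy of $x$, set
\[
\lambda^*_\cX=\sup\Big\{\lambda\ge0:\ \E\exp\Big(\frac{\lambda^2n}2\ip{x}{x'}^2\Big)=O(1)\text{ as }n\to\infty\Big\}.
\]
\end{definition}

To interpret this, let $W$ be a GOE matrix. Then $L_x=\exp(\frac{\lambda n}2x^\top Yx-\frac{\lambda^2n}4\|x\|^4)$. Under the null, the variables $n\,x^\top Yx$ are centered and jointly Gaussian with covariances $2n\ip{x}{x'}^2$, so $\E_{Q_n} L_xL_{x'}=\exp(\lambda^2n\ip{x}{x'}^2/2)$. By Lemma~\ref{lem:second}, detection under Gaussian noise is impossible for $\lambda<\lambda^*_\cX$.

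\subsection{Sub-Gaussian priors}

Call $\cX$ \emph{$\sigma$-sub-Gaussian} if $\E\exp(\sqrt n\ip xu)\le\exp(\sigma^2\|u\|^2/2)$ for all $u\in\R^n$. The i.i.d.\ Gaussian prior has this property with $\sigma=1$. So does the i.i.d.\ Rademacher prior, since $\cosh t\le e^{t^2/2}$. So does the uniform prior on the sphere: its odd moments vanish, and writing $z\sim\cN(0,I_n)$ as $\|z\|x$ gives $\E\ip zu^{2k}=\E\|z\|^{2k}\,\E\ip xu^{2k}\ge n^k\,\E\ip xu^{2k}$.

\begin{proposition}\label{prop:subg}
Let $\cX$ be $\sigma$-sub-Gaussian, let $\eta>0$, and let $\cX^\eta$ be the law of $x\one\{\|x\|\le1+\eta\}$. Then $\lambda^*_{\cX^\eta}\ge1/(\sigma(1+\eta))$.
\end{proposition}

\begin{proof}
For $\|u\|\le1+\eta$ and an independent $\xi\sim\cN(0,1)$,
\[
\E_x\,e^{\lambda^2n\ip xu^2/2}=\E_\xi\E_x\,e^{\lambda\xi\sqrt n\ip xu}\le\E_\xi\,e^{\lambda^2\sigma^2(1+\eta)^2\xi^2/2},
\]
which is finite when $\lambda\sigma(1+\eta)<1$. Truncating $x$ only decreases the left side. Now average over $u\sim\cX^\eta$.
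\end{proof}

Passing from $\cX$ to $\cX^\eta$ changes the law of $Y$ by $o(1)$ in total variation, so it does not affect contiguity. Hence, under Gaussian noise, no test beats the spectral threshold for any of the three priors above.

\section{Non-Gaussian Wigner models}\label{sec:nong}

We state the theorem in Section~\ref{sec:main}, prove the lower bound in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}, and combine them in Section~\ref{sec:app}.

\subsection{Main results}\label{sec:main}

Throughout, $\cP$ is a distribution on $\R$ with mean $0$, variance $1$, and a positive density $p$ that is differentiable almost everywhere. We write $w$ for a sample from $\cP$, and
\[
f=-p'/p,\qquad F=\E f(w)^2.
\]

\begin{definition}
In the model $\Wig(\lambda,\cP,\cX)$, with $\lambda\ge0$ fixed, the observation $\hat Y=\sqrt n\,Y$ is symmetric with zero diagonal. Its entry at a pair $e=\{i,j\}$, $i\ne j$, is
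\[
\hat Y_e=a_e+W_e,\qquad a_e=\lambda\sqrt n\,x_ix_j,
\]
where $x\sim\cX$ and the $W_e\sim\cP$ are all independent. The case $\lambda=0$ is written $\Wig(0,\cP)$.
\end{definition}

\begin{informal}[informal; see Theorems~\ref{thm:lower} and~\ref{thm:upper}]
Suppose the spike is delocalized and the noise is smooth. Then no test detects the spike when $\lambda\sqrt F<\lambda^*_\cX$. When $\lambda\sqrt F>1$, the top eigenvalue of $f(\hat Y)$ detects it, and the top eigenvector has limiting squared correlation $1-1/(\lambda^2F)$ with it.
\end{informal}

\subsection{General noise and general priors}\label{sec:lower}

The likelihood ratio of a single entry shifted by $a$ is $\ell_a(w)=p(w-a)/p(w)$. Norms and inner products of functions are taken in $L^2(\cP)$.

\begin{assumption}\label{as:lower}\
\begin{enumerate}[(i)]
\item $n^{1/4}\|x\|_\infty\to0$ in probability.
\item For some constant $B$, $\Pr[\,n\|x\|_4^4\le B\,]\to1$.
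\item The function $\tau(a,b)=\log\ip{\ell_a}{\ell_b}$ is finite and $C^4$ near $(0,0)$.
\end{enumerate}
\end{assumption}

The hypotheses of \citet{PWBM16} imply these. They assume (ii) and (iii), the bound $\|x\|_\infty<n^{-1/3}$ with probability $1-o(1)$, further norm bounds, and symmetry of $\cP$.

\begin{theorem}\label{thm:lower}
If Assumption~\ref{as:lower} holds and $\lambda\sqrt F<\lambda^*_\cX$, then $\Wig(\lambda,\cP,\cX)\contig\Wig(0,\cP)$.
\end{theorem}

Condition (iii) enters only through the following first-order expansion.

\begin{lemma}\label{lem:lin}
There are $K,a_0>0$ such that, for $|a|\le a_0$,
\[
\ell_a=1+af+r_a,\qquad\|r_a\|\le Ka^2 .
\]
Moreover $F<\infty$ and $\E f=\E r_a=0$.
\end{lemma}

\begin{proof}
Choose $a_0$ so that the kernel $\ip{\ell_a}{\ell_b}=e^{\tau(a,b)}$ is $C^4$ on $[-a_0,a_0]^2$, and let $K^2$ bound $|\partial_a^2\partial_b^2e^\tau|$ there. For $0<|2h|\le a_0$, the number $\|\ell_{2h}-2\ell_h+\ell_0\|^2$ is the second difference of this kernel, with step $h$, in each of its two variables. It is therefore at most $K^2h^4$. In terms of $d_h=(\ell_h-1)/h$, this says that
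\[
\|d_{2h}-d_h\|\le K|h|/2 .
\]
Summing over $h=a/2,a/4,\dots$ shows that $d_{a/2^j}$ converges in $L^2(\cP)$ to a limit within $K|a|$ of $d_a$. This limit is $f$, because $d_h\to-p'/p$ almost everywhere. So $f\in L^2(\cP)$, and $r_a=a(d_a-f)$ has norm at most $Ka^2$. Every $d_h$ has mean zero, hence so do $f$ and $r_a$.
\end{proof}

Substituting this expansion directly into $\ip{\ell_a}{\ell_b}$ produces the cross terms $a\ip f{r_b}+b\ip f{r_a}$. They are cubic, and their sum over the entries can have order $\sqrt n$. We avoid them by letting a coin choose between $af$ and $r_a$, so that the two never occur together.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\varepsilon\in(0,1)$ with $\mu:=\lambda\sqrt{F/(1-\varepsilon)}<\lambda^*_\cX$. Let $s\sim\mathrm{Bernoulli}(\varepsilon)$ be independent of $w$, and define
\[
g_a(w,s)=\begin{cases}1+af(w)/(1-\varepsilon)&\text{if }s=0,\\[2pt] 1+r_a(w)/\varepsilon&\text{if }s=1.\end{cases}
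\]
This function may be negative, which does no harm. By Lemma~\ref{lem:lin},
\[
\E_s\,g_a(w,s)=\ell_a(w),\qquad
\E_{w,s}[g_ag_b]=1+\frac{Fab}{1-\varepsilon}+\frac{\ip{r_a}{r_b}}{\varepsilon}.
\]
Decrease $a_0$ so that the last expression is nonnegative for $|a|,|b|\le a_0$. Then $1+t\le e^t$ gives
\begin{equation}\label{eq:entry}
0\le\E_{w,s}[g_ag_b]\le\exp\Big(\frac{Fab}{1-\varepsilon}+\frac{K^2a^2b^2}{\varepsilon}\Big).
\end{equation}

Let $G=\{x:\lambda\sqrt n\|x\|_\infty^2\le a_0,\ n\|x\|_4^4\le B\}$, which has probability $1-o(1)$. For $x,x'\in G$, with $a'_e=\lambda\sqrt n\,x'_ix'_j$, we have
\begin{equation}\label{eq:sums}
\sum_ea_ea'_e\le\frac{\lambda^2n}2\ip x{x'}^2,\qquad
\sum_e(a_ea'_e)^2\le\lambda^4n^2\Big(\sum_i(x_ix_i')^2\Big)^2\le\lambda^4B^2.
\end{equation}
Here we added the nonnegative terms with $i=j$, and used Cauchy--Schwarz in the last step.

Give each entry its own independent coin $S_e$. Under the null, the truncated likelihood ratio of Lemma~\ref{lem:second} is
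\[
L=\E_x\Big[\one_G(x)\prod_e\ell_{a_e}(W_e)\Big]=\E_S\,\E_x\Big[\one_G(x)\prod_eg_{a_e}(W_e,S_e)\Big].
\]
Apply Jensen's inequality to $\E_S$, expand the square, and use \eqref{eq:entry} and \eqref{eq:sums}:
\begin{align*}
\E_W L^2&\le\E_{W,S}\Big(\E_x\Big[\one_G(x)\prod_eg_{a_e}(W_e,S_e)\Big]\Big)^2\\
&=\E_{x,x'}\Big[\one_G(x)\one_G(x')\prod_e\E_{w,s}[g_{a_e}g_{a'_e}]\Big]\\
&\le e^{K^2\lambda^4B^2/\varepsilon}\ \E_{x,x'}\exp\Big(\frac{\mu^2n}2\ip x{x'}^2\Big).
\end{align*}
This is bounded because $\mu<\lambda^*_\cX$, and Lemma~\ref{lem:second} finishes the proof.
\end{proof}

\begin{remark}
The theorem still holds if the diagonal is observed too, with its own independent noise satisfying (iii). By Lemma~\ref{lem:lin}, the $i$th diagonal entry multiplies the product above by a factor between $0$ and $\exp(C|a_{ii}a'_{ii}|)$, where $a_{ii}=\lambda\sqrt n\,x_i^2$. On $G$ we have $\sum_i|a_{ii}a'_{ii}|\le\lambda^2B$.
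\end{remark}

\subsection{PCA after the score transformation}\label{sec:upper}

We apply $f$ to a matrix entry by entry, leaving the diagonal equal to zero. For matrices, $\|\cdot\|$ is the operator norm.

\begin{assumption}\label{as:upper}\
\begin{enumerate}[(i)]
\item $n^{1/4}\|x\|_\infty\to0$ in probability.
\item The density $p$ is three times differentiable, and $|f|,|f'|,|f''|\le C(1+|w|^m)$ for some $C,m>0$.
\item $\E|w|^{5m}<\infty$.
\end{enumerate}
\end{assumption}

Conditions (ii) and (iii) are the noise hypotheses of \citet{PWBM16}, and (i) is weaker than their hypothesis on the prior.

\begin{theorem}\label{thm:upper}
Suppose Assumption~\ref{as:upper} holds, and let $v$ be a top unit eigenvector of $f(\hat Y)$. The following limits hold in probability.
\begin{itemize}
\item If $\lambda\sqrt F\le1$, then $n^{-1/2}\lmax(f(\hat Y))\to2\sqrt F$ and $\ip vx^2\to0$.
\item If $\lambda\sqrt F>1$, then $n^{-1/2}\lmax(f(\hat Y))\to\lambda F+1/\lambda>2\sqrt F$ and $\ip vx^2\to1-1/(\lambda^2F)$.
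\end{itemize}
\end{theorem}

The last limit exceeds the lower bound $(1-1/(\lambda\sqrt F))^2$ in the original statement. We reduce the theorem to the following classical result.

\begin{theorem}[\citet{PRS}, Theorem 1.1, rank-one case]\label{thm:bbp}
Let $Z$ be an $n\times n$ symmetric matrix with zero diagonal. Suppose its entries above the diagonal are i.i.d.\ from a fixed law with mean $0$, variance $\sigma^2>0$ and finite fifth absolute moment. For every fixed $t\in\R$ and every sequence of deterministic unit vectors $u\in\R^n$, in probability,
\[
\lmax\big(n^{-1/2}Z+t\,uu^\top\big)\to\Lambda(t):=\begin{cases}2\sigma&\text{if }t\le\sigma,\\ t+\sigma^2/t&\text{if }t>\sigma.\end{cases}
\]
\end{theorem}

Since the sequence is arbitrary, the convergence is uniform in $u$. It therefore also holds for a random $u$ that is independent of $Z$ and has $\|u\|\to1$ in probability.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
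An integrable $C^1$ function $\phi$ with integrable derivative has $\int\phi'=0$. Apply this to $p$ and $fp$, whose derivatives are $-fp$ and $(f'-f^2)p$. We get $\E f=0$ and $\E f'=F$. Also $F>0$, since $p$ is not constant.

Let $R$ be the symmetric matrix with zero diagonal and entries
\[
R_e=f(W_e+a_e)-f(W_e)-Fa_e .
\]
We claim that $\|R\|=o(\sqrt n)$ in probability. Condition on $x$, and assume that $|a_e|\le1$ for all $e$, which has probability $1-o(1)$ by (i). Below, $C$ denotes constants depending only on $\cP$ and $\lambda$. Taylor's theorem gives $|R_e-a_e(f'(W_e)-F)|\le Ca_e^2(1+|W_e|^m)$, and so
\[
|\E R_e|\le Ca_e^2,\qquad\E R_e^4\le Ca_e^4 .
\]
Now use
\[
\|R\|^4\le\operatorname{tr}R^4=\sum_{i,j,k,l}R_{ij}R_{jk}R_{kl}R_{li}.
\]
If $i,j,k,l$ are distinct, the four factors are independent, and the term has expectation at most $Ca_{ij}^2a_{jk}^2a_{kl}^2a_{li}^2\le Cn^4(x_ix_jx_kx_l)^4$. Any other nonzero term has $i=k$ or, symmetrically, $j=l$. For $i=k$, Cauchy--Schwarz gives $\E R_{ij}^2R_{il}^2\le Ca_{ij}^2a_{il}^2\le Cn^2x_i^4x_j^2x_l^2$. Summing,
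\[
\E\big[\,n^{-2}\|R\|^4\bigm|x\,\big]\le C\big(n^2\|x\|_4^{16}+\|x\|_4^4\,\|x\|^4\big).
\]
The right side tends to $0$ in probability, because $\|x\|_4^4\le\|x\|_\infty^2\|x\|^2=o(n^{-1/2})$. Markov's inequality proves the claim.

Put $M=n^{-1/2}f(\hat Y)$ and $\theta=\lambda F$. By the definition of $R$,
\[
M=n^{-1/2}f(W)+\theta xx^\top+\big(n^{-1/2}R-\theta\operatorname{diag}(x_1^2,\dots,x_n^2)\big),
\]
and the matrix in parentheses has norm $o(1)$ in probability. The matrix $f(W)$ is independent of $x$ and satisfies the hypotheses of Theorem~\ref{thm:bbp} with $\sigma^2=F$. Hence, for every fixed $h\in\R$,
\[
\lmax(M+hxx^\top)\to\Lambda(\theta+h)\quad\text{in probability.}
\]
Taking $h=0$ gives the eigenvalue limits. For the eigenvector, evaluate the quadratic form of $M+hxx^\top$ at $v$:
\[
h\ip vx^2\le\lmax(M+hxx^\top)-\lmax(M)\to\Lambda(\theta+h)-\Lambda(\theta).
\]
The function $\Lambda$ is differentiable everywhere. Dividing by $h$ and letting $h\to0$ from each side shows that $\ip vx^2\to\Lambda'(\theta)$. This equals $0$ if $\theta\le\sqrt F$, and $1-F/\theta^2=1-1/(\lambda^2F)$ otherwise.
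\end{proof}

\subsection{Application: the sharp threshold for natural priors}\label{sec:app}

Suppose $x_i=\pi_i/\sqrt n$, where the $\pi_i$ are i.i.d.\ copies of a centered variable $\pi$ with variance $1$ and $\E\pi^4<\infty$. Then $n\|x\|_4^4\to\E\pi^4$ by the law of large numbers. Also, for every $\delta>0$,
\[
\Pr\big[n^{1/4}\|x\|_\infty>\delta\big]\le n\Pr[\pi^4>\delta^4n]\le\delta^{-4}\,\E\big[\pi^4\one\{\pi^4>\delta^4n\}\big]\to0 .
\]
So the conditions on the prior in both assumptions hold. They also hold for the spherical prior, which is the i.i.d.\ Gaussian prior rescaled by a factor tending to $1$.

\begin{corollary}
Let $\cX$ be the spherical prior, or an i.i.d.\ prior as above with $\E e^{t\pi}\le e^{t^2/2}$ for all $t$. Let $\cP$ satisfy the noise conditions of Assumptions~\ref{as:lower} and~\ref{as:upper}. Then detection is impossible for $\lambda<1/\sqrt F$, and PCA on $f(\hat Y)$ achieves detection and recovery for $\lambda>1/\sqrt F$. This threshold is strictly below $1$ unless $\cP$ is Gaussian.
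\end{corollary}

\begin{proof}
These priors are $1$-sub-Gaussian. Given $\lambda\sqrt F<1$, choose $\eta>0$ with $\lambda\sqrt F(1+\eta)<1$. Proposition~\ref{prop:subg} and Theorem~\ref{thm:lower} give contiguity for $\cX^\eta$, and hence for $\cX$. For $\lambda\sqrt F>1$, apply Theorem~\ref{thm:upper} to the spiked model and to the null.

The last claim is the Cram\'er--Rao inequality. Integrating $(wp)'=(1-wf)p$ gives $\E[wf(w)]=1$, so $F\ge1$ by Cauchy--Schwarz. Equality forces $f(w)=w$, that is, $\cP=\cN(0,1)$.
\end{proof}

\end{document}
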